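# A short proof of the Dvorsky–Sahi theorem on tensor products of singular representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvorsky and Sahi showed that a stable-range tensor product of singular representations of a group of tube type decomposes exactly as its restriction to the Siegel parabolic does. We give a direct proof. Below maximal rank, it is one identity on the singular orbits, conjugated by one Weyl reflection. At maximal rank, the same identity reduces the theorem to a statement about spherical harmonics.

## 1. Introduction

### Setting

Let $V$ be a simple Euclidean Jordan algebra of rank $n\ge2$, with Peirce constant $d$ and inner product $\langle x,z\rangle=\operatorname{tr}(xz)$. Let $G$ be the corresponding group, denoted $\overline G$ in [DS]. It is one of
$$Sp(2n,\mathbb R),\quad U(n,n),\quad O^*(4n),\quad O(2,d+2),\quad E_{7(-25)},$$
or a double cover. In $O(2,d+2)$ we keep the components that act holomorphically on the tube domain, as is implicit in [DS].

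Let $P=LN$ be the Siegel parabolic, with $\mathfrak n=V$. Identify $\widehat N$ with $V$ by $\chi_x(\exp z)=e^{i\langle x,z\rangle}$. The action of $L$ on $V$ will always mean its action on $\widehat N$. Its orbits are the connected manifolds $\mathcal O_p$ of elements of signature $p=(p^+,p^-)$. Such elements have rank $|p|=p^++p^-$.

Hilbert spaces are separable. The space $L^2$ of a manifold consists of half-densities, so diffeomorphisms act unitarily on it.

For $0<|p|<n$, Sahi [S] constructed a unitary representation $\pi_p$ of $G$ on $L^2(\mathcal O_p)$. The element $\exp z\in N$ acts by multiplication by $e^{i\langle x,z\rangle}$. The group $L$ acts geometrically, twisted by a unitary character $\nu_p$ that is trivial on its identity component. Put
$$\Pi=\pi_{p_1}\otimes\cdots\otimes\pi_{p_s},\qquad \nu=\prod\nu_{p_i},\qquad r=\sum|p_i|\le n .$$

Choose a generic point $(\xi_i)\in\prod\mathcal O_{p_i}$ and put $\xi=\sum\xi_i$. Let $S'\subset S$ be the stabilizers in $L$ of $(\xi_i)$ and of $\xi$. As in [DS], write $S/S'=G'/H'$, where $G'$ and $H'$ are the reductive quotients of $S$ and $S'$ by a common normal subgroup. The choice of that subgroup plays no role below. Write
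$$L^2(G'/H')=\int^\oplus_{\widehat{G'}}m(\pi)\,\pi\,d\mu(\pi),\qquad 
\Theta(\pi)=\nu\otimes\operatorname{Ind}_{SN}^P(\pi\otimes\chi_\xi).$$

**Theorem 1** ([DS, Theorem 1.4]). *For $\mu$-almost every $\pi$, the representation $\Theta(\pi)$ extends to an irreducible unitary representation $\theta(\pi)$ of $G$, in such a way that*
$$\Pi\cong\int^\oplus_{\widehat{G'}}m(\pi)\,\theta(\pi)\,d\mu(\pi).$$
*The $\theta(\pi)$ are pairwise inequivalent. If $r<n$, the extension is unique.*

As in [DS], the theorem follows by Mackey theory from two statements about commutants.

**Proposition 2.** *Let $\sigma$ be a unitary representation of $G$ whose $N$-spectral measure is concentrated on elements of rank less than $n$. Then $\sigma(P)'=\sigma(G)'$.*

**Proposition 3.** *If $r=n$, then $\Pi(P)'=\Pi(G)'$.*

### Previous work

Commutant theorems of this kind go back to Howe [H] and Li [L] for classical groups. The only proof of the whole of Theorem 1 that I know is the original one.

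For $r<n$, that proof restricts to the Heisenberg parabolic, splits off an oscillator representation, computes its $N$-spectrum, and inducts on the rank using the Howe–Moore theorem. For $r=n$ it has three further parts:

- for the three matrix families, Li's results on the stable-range theta correspondence;
- for $O(2,j)$, tensor products of oscillator representations and the dual pair $(SL_2,O(j-2))$;
- for $E_7$, a reduction to $SO(2,10)$.

The sequel [DS3], on non-Euclidean Jordan algebras, relies on the same operator-algebraic results. Salmasian's analogue for exceptional groups [Sa] also uses the Heisenberg parabolic and Li's theorem. Some highest weight cases are accessible by other methods [KV, PZ]. Frahm and Labriet [FL] use $L^2$-models for a related but different problem, the restriction of a minimal representation to a dual pair.

### What is new

The contribution of this paper is the proofs of Propositions 2 and 3. They use no induction on the rank, oscillator representation, Howe–Moore theorem, theta correspondence or classification of low rank representations. No lemma of [DS] is assumed.

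The proof of Proposition 2 takes a few lines and is the same for all groups. The proof of Proposition 3 is uniform until its last step. It uses a partial Fourier transform attached to a Weyl reflection, a device familiar from the Weil representation and from Kazhdan and Savin [KS].

Besides direct integrals and basic Jordan algebra theory [FK], we use three textbook facts.

* **Mackey theory** [F, Ch. 6]. Let $\Gamma\ltimes A$ be a semidirect product, with $A$ a vector group and with locally closed $\Gamma$-orbits in $\widehat A$. The functor $U\mapsto\operatorname{Ind}_{\Gamma_xA}^{\Gamma A}(U\otimes\chi_x)$ preserves direct integrals and is bijective on intertwining operators.
* **The Bochner–Hecke identity** [SW, Ch. IV]. Let $H_k$ be the space of spherical harmonics of degree $k$ on $\mathbb R^d$. On each summand of $L^2(\mathbb R^d)=\bigoplus_kL^2(\mathbb R_+)\otimes H_k$, the Fourier transform has the form $J_k\otimes1$. For $d=1$ the summands are the even and the odd functions.
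* **The interlacing rule** [GW, §8.1]. An irreducible $Spin(m)$-module restricts to $Spin(m-1)$ without multiplicity. The highest weights that occur are those interlacing the given one.

## 2. Rank less than $n$

Fix a primitive idempotent $c$, with orthogonal Peirce decomposition
$$V=\mathbb Rc\oplus W\oplus V_0,\qquad W=V(c,\tfrac12),\quad V_0=V(c,0).$$
Write $(a,y,t)$ for $ac+y+t$.

For $t\in V_0$, define a symmetric operator on $W$ by $\phi(t)v=2tv$. If $t=\sum_{j\ge2}\lambda_jc_j$ in a Jordan frame with $c_1=c$, then $\phi(t)$ is the scalar $\lambda_j$ on the $d$-dimensional Peirce space $V_{1j}$. Hence the space $E_t=\phi(t)W$ carries a nondegenerate symmetric form
$$\beta_t(\phi(t)v,y)=\langle v,y\rangle,\qquad \operatorname{sig}\beta_t=d\cdot\operatorname{sig}t. \tag{1}$$

### The reflection

In $\mathfrak g=V\oplus\mathfrak l\oplus\overline V$, the bracket $[z,\bar z']$ acts on $\mathfrak n$ as $2\,z\square z'$, where
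$$(z\square z')x=(zz')x+z(z'x)-z'(zx).$$
The elements $c$ and $\bar c$ generate a copy of $\mathfrak{sl}_2$. Let $w\in G$ be its Weyl element.

Since $\mathfrak n$ is abelian, $V_0$ and $W$ consist of highest weight vectors for this $\mathfrak{sl}_2$, of weights $0$ and $1$. So $\operatorname{Ad}(w)$ fixes $V_0$ and sends $v\in W$ to $\pm[v,\bar c]\in\mathfrak l$. Thus
$$w\exp(t)w^{-1}=\exp t\quad(t\in V_0),\qquad u_v:=w\exp(v)w^{-1}\in L\quad(v\in W). \tag{2}$$

The adjoint of $2\,v\square c$ is $2\,c\square v$, which sends $(a,y,t)$ to $(\langle v,y\rangle,\phi(t)v,0)$. After replacing $w$ by $w^{-1}$ if necessary, we therefore have
$$u_v(a,y,t)=\big(a+\langle v,y\rangle+\tfrac12\langle\phi(t)v,v\rangle,\ y+\phi(t)v,\ t\big). \tag{3}$$
The diagonal subgroup of the same $SL_2$ acts by
$$\delta_\lambda(a,y,t)=(\lambda^2a,\lambda y,t),\qquad\lambda\in\mathbb R^\times.$$

The $L$-conjugates of $\bar c$ span $\overline V$, and $G/P$ is connected. Hence
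$$G\text{ is generated by }P\text{ and }w\exp(\mathbb Rc)w^{-1}. \tag{4}$$

### The identity

On a singular orbit, the coordinate $a$ is a function of the other two. For matrices, this is the vanishing of a Schur complement.

**Lemma 4.** *Let $|p|<n$. The points*
$$\big(\tfrac12\beta_t(y,y),\,y,\,t\big),\qquad t\in\mathcal O_p\cap V_0,\quad y\in E_t,$$
*form an open conull subset of $\mathcal O_p$.*

*Proof.* By (3), these are the points $u_vt$, so they lie in $\mathcal O_p$.

Given $x=(a,y,t)\in\mathcal O_p$, choose $v$ such that $u_{-v}x=(a',y',t)$ with $y'\in\ker\phi(t)$. If $f$ is the support idempotent of $t$, then $(a',y',0)\in V(f,0)$. Therefore
$$|p|=\operatorname{rank}t+\operatorname{rank}(a',y',0).$$
So our set is exactly the set where $\operatorname{rank}t$ takes its maximal value $|p|$. Its complement is a proper analytic subset of the connected manifold $\mathcal O_p$. ∎

**Proof of Proposition 2.** The family of null sets of the spectral measure of $\sigma|_N$ is $L$-invariant. A homogeneous space has only one invariant measure class. So Lemma 4 gives $a=\frac12\beta_t(y,y)$ almost everywhere for the spectral measure.

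In particular, $e^{iba}$ agrees almost everywhere with a Borel function of $(y,t)$. By the spectral theorem,
$$\sigma(\exp bc)\in\sigma\big(\exp(W+V_0)\big)''\qquad(b\in\mathbb R). \tag{5}$$
Conjugate by $\sigma(w)$. By (2), we get $\sigma(w\exp(bc)w^{-1})\in\sigma(P)''$. Now apply (4). ∎

## 3. Rank $n$

We prove Proposition 3. Assume $r=n$, and let $T$ be a bounded operator commuting with $\Pi(P)$.

### Step 1. It suffices that $T$ commute with a Fourier transform

By Lemma 4, $\mathcal O_{p_i}$ is, up to a null set, a vector bundle over $\mathcal O_{p_i}\cap V_0$ with fibres $E_t$. Let $\mathcal F_i$ be the unitary Fourier transform along these fibres, with kernel $e^{-i\beta_t(y,y')}$.

Conjugation by $\mathcal F_i$ fixes multiplication by functions of $t$. By (1), it turns multiplication by $e^{i\langle v,y\rangle}$ into translation by $\phi(t)v$, which is $\pi_{p_i}(u_v)$. By (2), conjugation by $\mathcal F_i$ and conjugation by $\pi_{p_i}(w)$ thus agree on $\pi_{p_i}(\exp(W+V_0))$. By (5), they also agree on $\pi_{p_i}(\exp bc)$.

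With $\mathcal F=\bigotimes\mathcal F_i$, it follows that
$$\Pi(w\exp(bc)w^{-1})=\mathcal F\,\Pi(\exp bc)\,\mathcal F^{-1}.$$
By (4), it is enough to show that $T$ commutes with $\mathcal F$.

### Step 2. Polar coordinates

Let $B$ be the set of $\mathbf t=(t_i)\in\prod(\mathcal O_{p_i}\cap V_0)$ for which
$$\tau=\sum t_i$$
is invertible in $V_0$. Diagonal examples show that $B$ is nonempty, so it is open and conull.

Up to a null set, $\prod\mathcal O_{p_i}$ is the bundle over $B$ with fibres $E_{\mathbf t}=\bigoplus E_{t_i}$. These have dimension $nd$ and carry the form $\beta=\bigoplus\beta_{t_i}$. Define $\iota:W\to E_{\mathbf t}$ by $\iota v=(\phi(t_i)v)_i$. Then
$$\beta(\iota v,\mathbf y)=\Big\langle v,\sum y_i\Big\rangle,\qquad\beta(\iota v,\iota v')=\langle v,\phi(\tau)v'\rangle. \tag{6}$$
Since $\phi(\tau)$ is invertible, there is an orthogonal decomposition
$$E_{\mathbf t}=\iota W\oplus E^0_{\mathbf t},\qquad E^0_{\mathbf t}=\Big\{\mathbf y\in E_{\mathbf t}:\sum y_i=0\Big\}.$$

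The space $E^0_{\mathbf t}$ has dimension $nd-(n-1)d=d$. By (1), its signature is $d\,(\sum p_i-\operatorname{sig}\tau)$. Both entries are multiples of $d$, so **$E^0_{\mathbf t}$ is definite**. Its sign $\varepsilon$ depends only on $\tau$.

Let $\Sigma\to B$ be the bundle of unit spheres of the spaces $E^0_{\mathbf t}$, and put $Y=W\times\mathbb R_+$. Write $\mathbf y=\iota v+\rho\omega$ with $(v,\rho)\in Y$ and $(\mathbf t,\omega)\in\Sigma$. This identifies the space of $\Pi$ with
$$L^2(Y)\otimes L^2(\Sigma).$$

In these coordinates, a point $(x_i)\in\prod\mathcal O_{p_i}$ has sum
$$\sum x_i=u_v\big(\tfrac12\varepsilon\rho^2,\,0,\,\tau\big).$$
This sum determines $(v,\rho,\tau)$. Since $T$ commutes with $\Pi(N)$, it commutes with all bounded Borel functions of $(v,\rho,\tau)$.

The elements $u_{v'}$ and $\delta_\lambda$, for $\lambda>0$, act trivially on $\Sigma$. They send $(v,\rho)$ to $(v+v',\rho)$ and $(\lambda v,\lambda\rho)$, so they generate a transitive group on $Y$. The multiplication operators and a transitive group together act irreducibly on $L^2(Y)$. Consequently
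$$T=1\otimes T_0,\qquad\text{where }T_0\text{ commutes with all bounded functions of }\tau. \tag{7}$$

Let $L_0$ be the group of transformations of $V$ that come from $L$, fix $c$, and preserve $W$ and $V_0$. It preserves the coordinate $a$, hence $\beta$, and it preserves the bundle $E^0$. By (6), it acts on $v$ by the contragredient of its action on $W$. So it acts separately on $Y$ and on $\Sigma$, and $T_0$ commutes with its action on $L^2(\Sigma)$.

### Step 3. Reduction to spherical harmonics

Let $Q_k$ be the projection of $L^2(\Sigma)$ onto the fibrewise spherical harmonics $H_k(E^0_{\mathbf t})$ of degree $k$.

The Fourier transform of $E_{\mathbf t}$ is the tensor product of those of $\iota W$ and $E^0_{\mathbf t}$. By (6) and the Bochner–Hecke identity,
$$\mathcal F=\sum_kA_k(\tau)\,(1\otimes Q_k).$$
Here $A_k(\tau)$ is a unitary operator on $L^2(Y)$ that depends only on $k$ and $\tau$. It is the Fourier transform of $W$ for the form $\langle\phi(\tau)\,\cdot,\cdot\rangle$, tensored with $J_k^{\varepsilon}$.

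By (7), $T$ commutes with every such operator-valued function of $\tau$. It remains to prove that **$T_0$ commutes with each $Q_k$.**

### Step 4. Separating the degrees

**The case $V\neq\operatorname{Herm}_3(\mathbb O)$.** The group $L_0$ contains a compact group $M$ that acts trivially on $V_0$, and hence on $B$:

* If $V=\operatorname{Herm}_n(\mathbb K)$ with $\mathbb K=\mathbb R,\mathbb C,\mathbb H$, let $M$ be the unit scalars of $\mathbb K$, acting by conjugation by $\operatorname{diag}(m,1,\dots,1)$. For $\mathbb K=\mathbb R$ this is $\{\delta_{\pm1}\}$.
* If $V=\mathbb R^{1,d+1}$ with $d\ge2$, let $M=SO(W)=SO(d)$.

In each case $W$ is a multiple of the standard irreducible real $M$-module $\mathbb R^d$. So the $d$-dimensional submodule $E^0_{\mathbf t}\subset W^s$ is that module.

The $M$-modules $H_k$ are pairwise disjoint. For $d=1$ they are the two characters of $M$. For $d\ge2$ the Casimir operator of $M$ acts as the spherical Laplacian, whose eigenvalues $-k(k+d-2)$ are distinct. Thus $Q_k$ is a sum of $M$-isotypic projections, and it commutes with $T_0$.

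**The case $V=\operatorname{Herm}_3(\mathbb O)$.** Here $d=8$ and $s\le3$. We have $V_0=\mathbb R^{1,9}$, and its elements of rank one are the nonzero null vectors. The group $L_0$ contains $\Gamma=\mathbb R_+\times Spin(1,9)$. The first factor dilates $V_0$, and $W$ is a $16$-dimensional half-spin module for the second [B, §§3.3–3.4].

The invertible elements of $V_0$ form three $\Gamma$-orbits. By (7) and Mackey theory, we may therefore fix $\tau$ and pass to the fibres $\Sigma_\tau\to B_\tau$ over it. We must show that the subspaces
$$U_k=Q_kL^2(\Sigma_\tau)$$
are pairwise disjoint representations of the stabilizer $\Gamma_\tau$.

Let $D$ range over the $7$-dimensional spacelike subspaces of the $9$-dimensional space $\tau^\perp$. Each gives a subgroup $Spin(D)\subset\Gamma_\tau$. Say that a vector has *type $k$* if, for some $D$, it lies in the $Spin(D)$-isotypic subspace of highest weight $(\frac k2,\frac k2,\frac k2)$. Intertwining operators preserve type, so the following two claims finish the proof.

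*(a) Vectors of different types are orthogonal.*

Any two subspaces $D,D'$ meet in dimension at least $7+7-9=5$. So $Spin(D)$ and $Spin(D')$ contain a common standard $Spin(5)$. By interlacing, the $Spin(6)$-constituents of $(\frac k2,\frac k2,\frac k2)$ have the form $(\frac k2,\frac k2,*)$. Its $Spin(5)$-constituents therefore have the form $(\frac k2,*)$. Each of them determines $k$, which proves (a).

*(b) The vectors of type $k$ in $U_k$ span a dense subspace of $U_k$.*

Some $t_i$ has rank one, so it is null. For almost every $\mathbf t\in B$ it is not Lorentz-orthogonal to the other $t_j$. The exceptional set is $\Gamma$-invariant, so the same holds for almost every $\mathbf t\in B_\tau$. For such $\mathbf t$, the span of $t_1,\dots,t_s$ contains a timelike vector and has dimension at most $3$. Hence some $Spin(D)$ fixes $\mathbf t$.

Under this $Spin(D)$, the module $W$ is twice the $8$-dimensional spin module. So $E^0_{\mathbf t}\subset W^s$ is the spin module. By triality, $H_k(E^0_{\mathbf t})$ is the restriction of the $Spin(8)$-module of highest weight $(\frac k2,\frac k2,\frac k2,\frac k2)$. By interlacing, it is irreducible of highest weight $(\frac k2,\frac k2,\frac k2)$.

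Let $e_D$ be the corresponding isotypic projection, given by integration over $Spin(D)$. We must show that a section $f\in U_k$ killed by every $e_D$ is zero.

The $\Gamma_\tau$-orbits in $B_\tau$ are locally closed, since the action is algebraic. So $U_k$ is the direct integral of the spaces of $L^2$-sections over these orbits. By continuity, the condition $e_Df=0$ need only be tested on countably many $D$. It therefore passes to almost every orbit.

On a single orbit, the sections killed by all $e_D$ form a closed invariant subspace, in which the smooth sections are dense. If $f$ is such a smooth section and $Spin(D)$ fixes $\mathbf t$, then
$$f(\mathbf t)=(e_Df)(\mathbf t)=0.$$
So this subspace is zero. This proves (b), and with it Proposition 3. ∎

## 4. Proof of Theorem 1

What remains is the standard Mackey argument, as in [DS]. For completeness we include the orbit statement on which it rests.

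**Lemma 5.** *The group $L$ has an open conull orbit in $\prod\mathcal O_{p_i}$. On it, $\sum x_i$ has rank $r$.*

*Proof.* The condition $\operatorname{rank}\sum x_i\ge r$ holds for diagonal tuples with disjoint supports. So it defines an open conull set. Take $(x_i)$ in this set, and let $e_i$ be the support idempotent of $x_i$. Then $-Ce_i\le x_i\le Ce_i$ for some $C>0$.

Choose $l\in L$ such that $f=l\sum e_i$ is an idempotent, and put $f_i=le_i$. Since $L$ preserves order and rank, we have $0\le f_i\le f$ and $-Cf\le l\sum x_i\le Cf$. Hence
$$r\le\operatorname{rank}f=\operatorname{tr}f=\sum\operatorname{tr}f_i\le\sum\operatorname{rank}f_i=r.$$
Equality forces every $f_i$ to be an idempotent. Their sum is an idempotent, so they are mutually orthogonal.

Since $lx_i\in V(f_i,1)$, the $lx_i$ are diagonal in one Jordan frame and have disjoint supports. The group $L$ is transitive on ordered Jordan frames, and it rescales the members of a frame by arbitrary positive numbers. So all these tuples lie in one orbit. ∎

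By Lemma 5 and induction in stages,
$$\Pi|_P\cong\nu\otimes\operatorname{Ind}_{S'N}^P(1\otimes\chi_\xi)
\cong\nu\otimes\operatorname{Ind}_{SN}^P\big(L^2(S/S')\otimes\chi_\xi\big)
\cong\int^\oplus m(\pi)\,\Theta(\pi)\,d\mu(\pi).$$
By Mackey theory, the $\Theta(\pi)$ are irreducible and pairwise inequivalent. The $N$-spectral measures of $\Pi$ and of each $\Theta(\pi)$ are concentrated on the orbit $L\xi$, which has rank $r$. So $\Pi(P)'=\Pi(G)'$, by Proposition 2 if $r<n$ and by Proposition 3 if $r=n$.

**Existence.** The diagonal operators of the direct integral commute with $\Pi(P)$. So do the matrix units of the multiplicity spaces, taken over each set where $m$ is constant. All these operators therefore commute with $\Pi(G)$.

It follows that, on the same direct integral of Hilbert spaces,
$$\Pi=\int^\oplus m(\pi)\,\theta(\pi)\,d\mu(\pi)$$
for some unitary representations $\theta(\pi)$ of $G$. Comparing the two decompositions on a countable dense subset of $P$ gives $\theta(\pi)|_P=\Theta(\pi)$ for almost every $\pi$. These $\theta(\pi)$ are irreducible and pairwise inequivalent because their restrictions to $P$ are.

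**Uniqueness.** Let $r<n$, and let $\sigma_1,\sigma_2$ be unitary extensions of $\Theta(\pi)$ to $G$. The operator exchanging the two summands of $\sigma_1\oplus\sigma_2$ commutes with $P$. By Proposition 2 it commutes with $G$. Hence $\sigma_1=\sigma_2$. ∎

## References

[B] J. Baez, *The octonions*, Bull. Amer. Math. Soc. 39 (2002), 145–205.

[DS] A. Dvorsky and S. Sahi, *Tensor products of singular representations and an extension of the θ-correspondence*, Selecta Math. (N.S.) 4 (1998), 11–29. Numbering follows arXiv:math/9805002.

[DS3] A. Dvorsky and S. Sahi, *Explicit Hilbert spaces for certain unipotent representations III*, J. Funct. Anal. 201 (2003), 430–456.

[F] G. Folland, *A Course in Abstract Harmonic Analysis*, CRC Press, 1995.

[FK] J. Faraut and A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.

[FL] J. Frahm and Q. Labriet, *Exceptional theta correspondences via Plancherel formulas for rank one symmetric spaces*, arXiv:2603.11401.

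[GW] R. Goodman and N. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.

[H] R. Howe, *On a notion of rank for unitary representations of the classical groups*, in Harmonic Analysis and Group Representations (C.I.M.E., Cortona, 1980), Liguori, 1982.

[KS] D. Kazhdan and G. Savin, *The smallest representation of simply laced groups*, Israel Math. Conf. Proc. 2 (1990), 209–223.

[KV] M. Kashiwara and M. Vergne, *On the Segal–Shale–Weil representations and harmonic polynomials*, Invent. Math. 44 (1978), 1–47.

[L] J.-S. Li, *On the classification of irreducible low rank unitary representations of classical groups*, Compositio Math. 71 (1989), 29–48.

[PZ] L. Peng and G. Zhang, *Tensor products of holomorphic representations and bilinear differential operators*, J. Funct. Anal. 210 (2004), 171–192.

[S] S. Sahi, *Explicit Hilbert spaces for certain unipotent representations*, Invent. Math. 110 (1992), 409–418.

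[Sa] H. Salmasian, *Small principal series and exceptional duality for two simply laced groups*, arXiv:math/0608113.

[SW] E. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.
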